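\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{obs}[lem]{Observation}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\open}{\mathsf{open}}
\newcommand{\slot}{\mathsf{slot}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\AG}{\textsc{Art Gallery}}
\newcommand{\VV}{\textsc{Vertex-Vertex Art Gallery}}
\newcommand{\VB}{\textsc{Vertex-Boundary Art Gallery}}
\newcommand{\BV}{\textsc{Boundary-Vertex Art Gallery}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\title{Tight Bounds for Guarding Almost Convex Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
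\maketitle

\begin{abstract}
In \VV, we are given a polygon with $n$ vertices and an integer $k$, and we ask whether some $k$ vertices see all the vertices. Agrawal, Knudsen, Lokshtanov, Saurabh and Zehavi [SoCG'20] solved this problem in time $r^{\OO(r^2)}n^{\OO(1)}$ for simple polygons with $r$ reflex vertices. We determine the optimal dependence on $r$. First, we give an algorithm with running time $r^{\OO(k)}n^{\OO(1)}$. Since $r$ guards always suffice, this yields the bound $r^{\OO(r)}n^{\OO(1)}$. The algorithm also handles polygons with holes, as well as \VB\ and \BV. Second, we prove that \VV\ cannot be solved in time $r^{o(r)}n^{\OO(1)}$, even in simple polygons, unless $\mathrm{FPT}=\mathrm{W}[1]$. The same reduction excludes a kernel of size polynomial in $r$, unless $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$. Along the way, we show that the visibility graph of a polygon has twin-width $\OO(r)$.
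\end{abstract}

\section{Introduction}\label{sec:intro}

Two points of a polygon $P$ \emph{see} each other if the segment joining them lies in $P$. An instance of \AG\ specifies $P$, a set $G\subseteq P$ of permitted guard positions, a set $C\subseteq P$ of points to be guarded, and an integer $k$. It asks for at most $k$ points of $G$ that together see all of $C$. In \textsc{X-Y Art Gallery}, the words \textsc{X} and \textsc{Y} describe $G$ and $C$, respectively: each is the vertex set of $P$ (\textsc{Vertex}), its boundary (\textsc{Boundary}), or all of $P$ (\textsc{Point}). Our main subject is \VV, that is, \textsc{Dominating Set} in the visibility graph of $P$.

A convex polygon needs only one guard, and the number $r$ of reflex vertices measures how far a polygon is from being convex. In this article, we show that the cost of non-convexity for \VV\ is a factor of $2^{\Theta(r\log r)}$ in the running time, assuming $\mathrm{FPT}\ne\mathrm{W}[1]$.

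\subsection{Background: Related Algorithmic Works}

We discuss only exact computation, and refer to O'Rourke's book~\cite{ORourke} for the combinatorial theory.

\para{Hardness.} Vertex guarding of simple polygons is NP-hard~\cite{LeeLin}. According to a remark in~\cite{AKLSZ}, the classic reductions also exclude running time $2^{o(n)}$ under the Exponential-Time Hypothesis (ETH), and hence running time $2^{o(r)}n^{\OO(1)}$. The \textsc{Point-Point}, \textsc{Boundary-Point} and \textsc{Point-Boundary} variants are $\exists\mathbb{R}$-complete~\cite{AAM,Stade}.

\para{Parameterized Complexity.} Bonnet and Miltzow~\cite{BM} proved that guarding a simple polygon by vertex or point guards is W[1]-hard with respect to $k$. Giannopoulos then proposed the parameter $r$ (see~\cite{AKLSZ}). Agrawal, Knudsen, Lokshtanov, Saurabh and Zehavi~\cite{AKLSZ} solved the \textsc{Vertex-Vertex}, \textsc{Vertex-Boundary} and \textsc{Boundary-Vertex} variants in simple polygons in time $r^{\OO(r^2)}n^{\OO(1)}$. To the best of our knowledge, this bound has not been improved. Hengeveld and Miltzow~\cite{HM} obtained a fixed-parameter algorithm in $r$ for point guards in polygons of fixed vision stability. For the related \textsc{Terrain Guarding} problem, Agrawal, Kolay and Zehavi~\cite{AKZ} gave a kernel of size polynomial in $r$.

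\para{Logic and Twin-Width.} Hlin\v{e}n\'y, Pokr\'yvka and Roy~\cite{HPR} showed that first-order model checking is fixed-parameter tractable, in $r$ and the formula, on visibility graphs of polygons that are weakly visible from a convex edge. Bonnet et al.~\cite{TW8} used Ramsey-type arguments to bound the twin-width~\cite{TW1} of the visibility graph of a simple polygon by a function of its independence number, and hence by a function of $r$. Given a contraction sequence of width $d$, a dominating set of size $k$ can be found in time $2^{\OO_d(k)}n$~\cite{TW3}, where the dependence on $d$ is exponential. These results do not improve the bound of~\cite{AKLSZ}.

\subsection{The Dependence on $r$ and Our Contribution}

The known bounds leave a gap between $r$ and $r^2\log r$ in the exponent. We close this gap by moving both ends. The following well-known fact relates $k$ to $r$. (To see it, follow a shortest path from any point towards a reflex vertex until the first reflex vertex is reached.)

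\begin{prop}[Folklore]\label{prop:reflex}
In a non-convex polygon, every point is seen by a reflex vertex.
\end{prop}

Thus the variants considered here are trivial when $r\le 1$ or $k\ge r$. We assume $r\ge2$ throughout.

\begin{theorem}\label{thm:upper}
\VV, in polygons with or without holes, is solvable in time $r^{\OO(k)}n^{\OO(1)}$. In particular, it is solvable in time $r^{\OO(r)}n^{\OO(1)}$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Unless $\mathrm{FPT}=\mathrm{W}[1]$, \VV\ is not solvable in time $r^{o(r)}n^{\OO(1)}$, even in simple polygons.
\end{theorem}

We make three comments. First, Theorem~\ref{thm:upper} gives polynomial time for $r=\OO(\log n/\log\log n)$, which is the square of the range covered by~\cite{AKLSZ}. When few guards are sought, it gives more: for each fixed $k$, the running time is polynomial in $r$ and $n$, and the exponent of $n$ does not depend on $k$. Second, Theorem~\ref{thm:upper} extends to the other two variants solved in~\cite{AKLSZ} (Theorem~\ref{thm:variants}); we prove the lower bound only for \VV. Third, the hypothesis of Theorem~\ref{thm:lower} is implied by ETH, under which bounds of this shape are usually proved~\cite{LMS}.

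Our reduction also shows that the kernel for terrains~\cite{AKZ} is unlikely to have an analogue for polygons.

\begin{theorem}\label{thm:kernel}
Unless $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$, \VV\ has no kernel of size polynomial in $r$, even in simple polygons.
\end{theorem}

\subsection{Our Methods}

The algorithm of~\cite{AKLSZ} guesses, for each convex chain of the boundary, the sequence of guards that covers it. These $r$ sequences of length up to $r$ account for the quadratic exponent. We avoid such guesses. Our proofs have four components.

The first component (Section~\ref{sec:structure}) is geometric. We show that however the boundary is cut into $p$ intervals, only $\OO(rp)$ pairs of intervals see each other partially. Greedy merging, in the manner of Guillemot and Marx~\cite{GM} and Bonnet et al.~\cite{TW1}, then gives a sequence of divisions in which each interval has only $\OO(r)$ such partners.

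The second component (Section~\ref{sec:dp}) is dynamic programming over connected groups of guards along this sequence. This scheme is due to Bonnet et al.~\cite{TW3}. A group has $\OO(rk)$ partner intervals, and a state must say which of them the group has to guard. This seems to require $2^{\Theta(rk)}$ states per group. We show that the subsets that actually arise are determined by the views of fewer than $k$ vertices, so that there are only $(rk)^{\OO(k)}$ of them.

The third component (Section~\ref{sec:intervals}) reduces \textsc{Clique} to covering a segment by intervals. A vertex of an $N$-vertex graph is represented by the \emph{order} in which $m=\OO(\log N/\log\log N)$ intervals appear. The right endpoint of each interval is an affine function of its left endpoint, so a chain of abutting intervals computes a number that identifies this order. Adjacency is tested on these numbers.

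The fourth component (Section~\ref{sec:polygon}) realizes the covering problem in a simple polygon. Since the functions are affine, all positions available to one guard are collinear, and each guard costs only a constant number of reflex vertices. The pockets that confine and link guards are in the spirit of the gadgets in~\cite{LeeLin,BM}.

\section{Preliminaries}\label{sec:prelims}

\noindent\textbf{Polygons.} A \emph{polygon} $P$ is a compact connected region whose boundary $\partial P$ consists of finitely many pairwise disjoint simple closed polygonal curves. It is \emph{simple} if there is just one curve. A vertex is \emph{reflex} if its angle inside $P$ exceeds 180 degrees. As in~\cite{AKLSZ}, vertices with an angle of exactly 180 degrees are allowed, and they are not reflex. The numbers $n$ and $r$ include the vertices of holes. Coordinates are rational, and $n^{\OO(1)}$ includes a polynomial in their bit length. We do not assume general position.

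We number the vertices as $V=\{1,\ldots,n\}$ by traversing the boundary curves one after another. The outer curve comes last, and the traversal of each hole ends at a reflex vertex (a corner of the convex hull of the hole will do). An index $x$ is \emph{plain} if $x<n$ and neither $x$ nor $x+1$ is reflex. In this case $x$ and $x+1$ are joined by an edge, denoted by $e_x$. At most $2r$ indices $x<n$ are not plain.

\para{Visibility.} For $x,y\in V$, let $M(x,y)=1$ if $x$ sees $y$, and $M(x,y)=0$ otherwise. This symmetric matrix is computable in polynomial time. The pairs of points that see each other form a closed subset of $P\times P$. We use the standard facts that shortest paths in $P$ are polygonal and bend only at reflex vertices, and that their length $\dist(\cdot,\cdot)$ is continuous on $P\times P$.

\begin{obs}\label{obs:basic}
Let $S$ be a segment of positive length contained in $P$, and let $L$ be its line.
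\begin{enumerate}
\item[(i)] If a boundary point in the relative interior of $S$ is not a reflex vertex, then every edge containing it lies on $L$.
\item[(ii)] The union of $S$ with any edges that lie on $L$ and meet $S$ is a segment contained in $P$. Hence all its points see each other.
\end{enumerate}
\end{obs}

For (i), note that near such a point $P$ is a wedge of at most 180 degrees that contains a line through its apex.

\para{Parameterized Complexity.} We follow the terminology of~\cite{Cygan}. \textsc{Clique} is NP-complete, and it is W[1]-complete when parameterized by the clique size. As usual, $o(r)$ in a lower bound stands for $r/\omega(r)$, where $\omega\ge1$ is computable, non-decreasing and unbounded.

\section{Algorithm for Art Gallery}\label{sec:algo}

In this section, we solve the annotated problem, where $G$ and $C$ are arbitrary subsets of $V$, in time $(rk)^{\OO(k)}n^{\OO(1)}$. We first construct a suitable sequence of divisions of $V$ (Section~\ref{sec:structure}), and then run a dynamic program along it (Section~\ref{sec:dp}).

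\subsection{Structural Claims}\label{sec:structure}

A \emph{division} is a partition of $V$ into non-empty intervals of consecutive integers, called \emph{parts}. Two parts $A$ and $B$, possibly equal, are \emph{complete} to each other if $M$ is constantly $1$ on $A\times B$, \emph{anticomplete} if it is constantly $0$ there, and \emph{mixed} otherwise. Our goal is to prove the following two lemmas.

\begin{lem}\label{lem:row}
For each $x\in V$, there are at most $4r$ indices $y<n$ with $M(x,y)\ne M(x,y+1)$.
\end{lem}

\begin{lem}\label{lem:sequence}
Let $d=480r$. In polynomial time, one can compute divisions $\cD_1,\ldots,\cD_n$ such that $\cD_p$ has $p$ parts, $\cD_{p+1}$ is obtained from $\cD_p$ by splitting one part in two, and every part of $\cD_p$ is mixed with at most $d$ parts of $\cD_p$.
\end{lem}

In particular, the visibility graph has twin-width at most $480r$. Both lemmas rest on the fact that visibility can be lost only at a reflex vertex.

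\begin{lem}\label{lem:limit}
Let $(a_i,b_i)\to(a,b)$ in $P\times P$. Suppose that $a$ sees $b$, but $a_i$ does not see $b_i$ for any $i$. Then $\overline{ab}$ contains a reflex vertex $v$. If $a_i=a$ for all $i$, then we can take $v\ne a$.
\end{lem}
\begin{proof}
A shortest path from $a_i$ to $b_i$ bends at a reflex vertex other than $a_i$. After passing to a subsequence, this is always the same vertex $v$. Then $|a_iv|+|vb_i|\le\dist(a_i,b_i)$. In the limit, $|av|+|vb|\le\dist(a,b)=|ab|$, so $v\in\overline{ab}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:row}]
At most $2r$ of the indices in question are not plain. Let $y$ be a plain one. Then $x$ sees some but not all of $e_y$. Hence $x$ sees a point $b\in e_y$ that is a limit of points it does not see. By Lemma~\ref{lem:limit}, $\overline{xb}$ contains a reflex vertex $v\ne x$. By Observation~\ref{obs:basic}(ii), $e_y$ does not lie on the line of $\overline{xb}$. By Observation~\ref{obs:basic}(i), $\overline{xb}$ therefore cannot be extended beyond $b$ within $P$. So $b$ is determined by $v$: it is the far end of the longest segment in $P$ that starts at $x$ and passes through $v$. As $b$ lies on at most two edges, there are at most $2r$ such plain indices.
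\end{proof}

\para{Linked parts.} Merging two parts can make a third part mixed with more parts than before. We therefore work with a weaker relation that does not have this defect. A pair $(x,y)\in V\times V$ is \emph{marked} if $x$ or $y$ is not plain, or if both are plain and $M$ is not constant on $\{x,x+1\}\times\{y,y+1\}$. Parts $A$ and $B$ are \emph{linked} if $A\times B$ contains a marked pair. This relation is symmetric. Mixed parts are linked, because a non-constant submatrix $A\times B$ has two adjacent entries that differ.

\begin{lem}\label{lem:linked}
A division with $p$ parts has at most $120rp$ ordered pairs of linked parts.
\end{lem}
\begin{proof}
We may assume $p>r$, since there are only $p^2$ pairs. At most $2(2r+1)p\le6rp$ pairs involve a part that contains a non-plain index.

Let $(A,B)$ be any other linked pair. There are plain $x\in A$ and $y\in B$ such that some but not all pairs in the connected set $e_x\times e_y$ see each other. Hence some visible pair $(a,b)\in e_x\times e_y$ is a limit of invisible pairs. By Lemma~\ref{lem:limit}, $\overline{ab}$ contains a reflex vertex $v$. It lies in the relative interior of $\overline{ab}$, because $x$ and $y$ are plain. By Observation~\ref{obs:basic}(ii), the edges $e_x$ and $e_y$ do not both lie on the line of $\overline{ab}$. At the cost of a factor of $2$ in the count, assume that $e_x$ does not. By Observation~\ref{obs:basic}(i), $\overline{ab}$ then cannot be extended beyond $a$. We fix $v$ and show that at most $53p$ pairs $(A,B)$ arise in this way. This suffices, as $6rp+2\cdot53rp\le120rp$.

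Call the reflex vertices, the first vertex of each part, and the vertex $n$ \emph{breakpoints}. There are at most $r+p+1\le2p$ of them, and they include the last vertex of each boundary curve. Their removal cuts $\partial P$ into open \emph{arcs}. Each edge meets exactly one arc, and all plain indices whose edges meet the same arc lie in the same part. So it is enough to count the pairs formed by the arc of $e_x$ and the arc of $e_y$. Note that each boundary point is in the closure of at most two arcs.

For a unit vector $\theta$, let $S_\theta$ be the longest segment in $P$ that starts at $v$ in direction $\theta$, and let $z_\theta$ be its far end (possibly $z_\theta=v$). If $\theta$ points from $v$ to $a$, then
\[ a=z_\theta\ne v\qquad\text{and}\qquad b\in S_{-\theta}\setminus\{v\}. \]
Call $\theta$ \emph{critical} if the line through $v$ in direction $\theta$ contains another breakpoint or an edge incident to $v$. There are at most $4p+2$ critical directions. Observation~\ref{obs:basic}(i) implies the following.
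\begin{quote}
$(*)$ From any non-reflex boundary point in the relative interior of $S_\theta$, the boundary runs along $S_\theta$ towards $v$ until it reaches a reflex vertex, possibly $v$ itself.
\end{quote}

\emph{Non-critical directions.} If $\theta$ is not critical, then by $(*)$ the segment $S_\theta$ meets $\partial P$ only in $v$ and $z_\theta$. Consider an open sector between consecutive critical directions. Either $z_\theta=v$ throughout the sector, or $z_\theta$ always lies on an edge not incident to $v$. In the second case, $z_\theta$ is continuous on the sector. Indeed, if $\theta_i\to\theta$, then every limit point of $z_{\theta_i}$ is a boundary point of $P$ on $S_\theta\setminus\{v\}$, and so equals $z_\theta$. Since $z_\theta$ avoids the breakpoints, it stays in one arc. The same applies to $z_{-\theta}$, and here $b=z_{-\theta}$. Thus each sector contributes at most one pair of arcs.

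\emph{Critical directions.} Let $\theta$ be critical, and let $\beta_\theta$ be the number of breakpoints on $S_{-\theta}\setminus\{v\}$. Then $\sum_\theta\beta_\theta\le2p$. The closure of the arc of $e_x$ contains $z_\theta$, which leaves at most two choices. By $(*)$, the closure of the arc of $e_y$ contains $z_{-\theta}$, or $v$, or one of the $\beta_\theta$ breakpoints. This leaves at most $2(2+\beta_\theta)$ choices.

In total, there are at most $(4p+2)+8(4p+2)+8p=44p+18\le53p$ pairs of arcs.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sequence}]
Let $\cD_n$ consist of singletons. The \emph{degree} of a part is the number of parts linked with it. Suppose that $\cD_p$ is constructed, where $p\ge2$. By Lemma~\ref{lem:linked}, some two consecutive parts have degree sum at most $240rp/(p-1)\le d$. Merge them to obtain $\cD_{p-1}$. The new part has degree at most $d$. No other degree increases, since a part is linked with the union only if it is linked with one of the two merged parts. By induction, every part that is not a singleton has degree at most $d$, and so is mixed with at most $d$ parts. A singleton is mixed with at most $4r$ parts by Lemma~\ref{lem:row}.
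\end{proof}

\subsection{Dynamic Programming over the Divisions}\label{sec:dp}

Fix $G,C\subseteq V$ and the divisions of Lemma~\ref{lem:sequence}. We assume $G\ne\emptyset$ and $k\ge1$, as otherwise the instance is trivial.

\para{Tasks.} A \emph{task} at level $p$ is a pair $(\cA,\cU)$, where $\cA$ is a multiset of at most $k$ parts of $\cD_p$ and $\cU$ is a set of parts of $\cD_p$. Different copies of a part count as different \emph{members} of $\cA$. The task is \emph{feasible} if we can choose a vertex of $A\cap G$ for each member $A$, with repetitions allowed, so that the chosen vertices see $B\cap C$ for all $B\in\cU$. The \emph{initial task}, at level $1$, consists of $k$ copies of $V$ and of $\cU=\{V\}$. It is feasible exactly when the input is a \textsc{Yes}-instance. We use two operations on tasks.

\para{Refinement.} Let $(\cA,\cU)$ be at level $p<n$, and let $Z$ be the part that is split into $Z'$ and $Z''$ in $\cD_{p+1}$. A \emph{refinement} of the task replaces each copy of $Z$ in $\cA$ by one of $Z'$ and $Z''$, and replaces $Z$ in $\cU$, if present, by both. There are at most $k+1$ refinements, and they are at level $p+1$.

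\para{Decomposition.} Given $(\cA,\cU)$, delete from $\cU$ every part that is disjoint from $C$ or complete to a member of $\cA$. If some remaining part is mixed with no member of $\cA$, then \emph{reject} the task. Otherwise, form the bipartite graph between the members of $\cA$ and the remaining parts, with the mixed pairs as edges. Each connected component defines a task $(\cA',\cU')$ with $\cA'\ne\emptyset$, called a \emph{piece} of $(\cA,\cU)$. A rejected task has no pieces.

\begin{lem}\label{lem:operations}
A task at a level $p<n$ is feasible if and only if one of its refinements is feasible. A task is feasible if and only if it is not rejected and all its pieces are feasible.
\end{lem}
\begin{proof}
The first statement holds because a vertex chosen in $Z$ lies in $Z'$ or in $Z''$. For the second, a deleted part imposes no condition on the choice of vertices. Every remaining part contains a vertex of $C$, and is anticomplete to each member with which it is not mixed. So a rejected task is infeasible. In a task that is not rejected, each remaining part can be seen only by the vertices chosen in its own piece.
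\end{proof}

\para{The Algorithm.} Let $\cT_1$ be the set of pieces of the initial task. For $p<n$, let $\cT_{p+1}$ be the set of all pieces of all refinements of tasks in $\cT_p$, with duplicates removed. No two singletons are mixed. Hence each task in $\cT_n$ has a single member $\{x\}$ and has $\cU=\emptyset$; it is feasible if and only if $x\in G$. Using Lemma~\ref{lem:operations}, we then evaluate the tasks in $\cT_{n-1},\ldots,\cT_1$, and finally the initial task.

\para{The Number of Tasks.} Let $\open(\cA)$ be the set of parts that meet $C$, are mixed with some member of $\cA$, and are complete to no member of $\cA$. Every task $(\cA,\cU)\in\cT_p$ is a piece, so it satisfies $\cU\subseteq\open(\cA)$. We now show that few subsets $\cU$ occur. Say that a set $Y\subseteq V$ \emph{explains} a task $(\cA,\cU)$ if $|Y|\le k-|\cA|$ and
\begin{enumerate}
\item[(E1)] no vertex of $Y$ sees any vertex of a part in $\cU$, and
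\item[(E2)] for each $B\in\open(\cA)\setminus\cU$, some vertex of $Y$ sees all of $B$.
\end{enumerate}
The set $Y$ is used only for counting, and need not be contained in $G$.

\begin{lem}\label{lem:explain}
Every task in $\cT_1\cup\cdots\cup\cT_n$ is explained by some set.
\end{lem}
\begin{proof}
The empty set explains the initial task. So it suffices to suppose that $Y$ explains $(\cA,\cU)$, and to explain the refinements and the pieces of this task.

First, let $(\cA',\cU')$ be a refinement. We claim that $Y$ explains it. The size bound and (E1) are unchanged. Let $B'\in\open(\cA')\setminus\cU'$, and let $B\supseteq B'$ be the corresponding part at the previous level. Then $B\notin\cU$, and $B$ meets $C$ and is mixed with a member of $\cA$. If $B$ were complete to a member of $\cA$, then $B'$ would be complete to a member of $\cA'$. Hence $B\in\open(\cA)\setminus\cU$, and some vertex of $Y$ sees all of $B$. This proves (E2).

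Second, let $(\cA',\cU')$ be a piece. Obtain $Y'$ from $Y$ by adding one arbitrary vertex of each member of $\cA$ outside $\cA'$. Then $|Y'|\le k-|\cA'|$. Those members are anticomplete to all parts in $\cU'$, so (E1) holds. Let $B\in\open(\cA')\setminus\cU'$. If $B$ is complete to a member of $\cA$, then this member is outside $\cA'$, and the vertex added for it sees all of $B$. Otherwise, $B\in\open(\cA)$. In this case $B\notin\cU$, since otherwise $B$ would survive the deletion and belong to $\cU'$. So some vertex of $Y$ sees all of $B$. This proves (E2).
\end{proof}

\begin{lem}\label{lem:count}
For every $p$, we have $|\cT_p|\le n(d^2k+2)^{2k}$.
\end{lem}
\begin{proof}
Let $(\cA,\cU)\in\cT_p$. Since a piece is connected, its members can be listed so that each member after the first is mixed with a part that is also mixed with an earlier member. There are at most $n$ choices for the first member. At each later position, we either stop or have at most $d^2k$ choices. So there are at most $n(d^2k+1)^k$ possibilities for $\cA$.

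Fix $\cA$, and let $W=\{\min B: B\in\open(\cA)\}$. Then $|W|\le dk$. If $Y$ explains $(\cA,\cU)$, then
\[ \cU=\{B\in\open(\cA): \text{no vertex of $Y$ sees $\min B$}\}. \]
Apply Lemma~\ref{lem:row} to each vertex of $W$. This cuts $V$ into at most $4r|W|+1\le d^2k+1$ intervals such that vertices in the same interval see the same subset of $W$. Thus $\cU$ is determined by the intervals that $Y$ meets. As $|Y|\le k$, Lemma~\ref{lem:explain} leaves at most $(d^2k+2)^k$ possibilities for $\cU$.
\end{proof}

There are $n$ levels, and each task is processed in time polynomial in $n$ and $k$. We obtain the following.

\begin{prop}\label{prop:annotated}
\AG\ with $G,C\subseteq V$, in polygons with or without holes, is solvable in time $(rk)^{\OO(k)}n^{\OO(1)}$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $k\ge r$, answer \textsc{Yes} by Proposition~\ref{prop:reflex}. Otherwise $rk<r^2$, and we apply Proposition~\ref{prop:annotated} with $G=C=V$.
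\end{proof}

\section{Lower Bounds for Art Gallery}\label{sec:lower}

Theorems~\ref{thm:lower} and~\ref{thm:kernel} both follow from the next reduction.

\begin{prop}\label{prop:reduction}
Let $H$ be a graph with $N$ vertices and at least one edge, let $2\le\kappa\le N$, and let $m\ge2$ be the least integer with $m!\ge N$. Put $k=2\kappa(\kappa-1)m$. In time polynomial in $N$, one can construct a simple polygon $P$ with at most $16k$ reflex vertices such that $(P,k)$ is a \textsc{Yes}-instance of \VV\ if and only if $H$ has a clique of size $\kappa$.
\end{prop}

We first reduce to a covering problem on the line (Section~\ref{sec:intervals}), and then build the polygon (Section~\ref{sec:polygon}). Throughout, let
\[ q=1500k^3,\qquad \lambda=1+\frac1q,\qquad \delta=\frac{15k^2}{q}=\frac1{100k}. \]
Note that $4m\le k$ and $\lambda^{2m}\le2$. Let $\Sigma=\{0,\ldots,m-1\}$, and assign distinct permutations $\sigma_u$ of $\Sigma$ to the vertices $u$ of $H$.

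\subsection{Reduction from Clique to Interval Selection}\label{sec:intervals}

\noindent\textbf{Steps, rounds and blocks.} We call the integers $0,\ldots,k-1$ \emph{steps}. Step $\rho m+t$, where $t\in\Sigma$, is \emph{slot} $t$ of \emph{round} $\rho$. There are $4\binom{\kappa}{2}$ rounds. We group them into \emph{blocks} of four consecutive rounds, one block for each pair $1\le j<j'\le\kappa$. The four rounds $\rho$ of this block have, in order,
\[ \text{\emph{owners} } j,\ j',\ j,\ j' \qquad\text{and}\qquad \text{\emph{weights} } \gamma_\rho=1,\ 1,\ -\lambda^{2m},\ -\lambda^{2m}. \]
The \emph{successor} of a round is the next round with the same owner, if there is one.

\para{Walks.} Let $\mu_0=0$ and $\mu_{i+1}=\lambda\mu_i+2$. For a round $\rho$ and $c\in\Sigma$, define the strictly increasing function
\[ f_{\rho,c}(s)=\lambda s+2+\gamma_\rho c/q. \]
Consider the block of $j<j'$, let $b$ be its first step, and let $\pi,\pi'$ be permutations of $\Sigma$. For a step $i=\rho m+t$ of the block, let $c_i=\pi(t)$ if $j$ owns $\rho$, and $c_i=\pi'(t)$ otherwise. The \emph{$(\pi,\pi')$-walk} of the block is the sequence $s_b,\ldots,s_{b+4m}$ given by $s_b=\mu_b$ and $s_{i+1}=f_{\rho,c_i}(s_i)$. Informally, the first two rounds write the two permutations into a number, and the last two rounds erase them.

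\begin{lem}\label{lem:walk}
The walks of a block with first step $b$ have the following properties.
\begin{enumerate}
\item[(i)] Every walk ends at $s_{b+4m}=\mu_{b+4m}$.
\item[(ii)] The middle value $s_{b+2m}$ determines $(\pi,\pi')$.
\item[(iii)] We have $|s_i-2i|\le3k^2/q$ and $|s_{i+1}-s_i-2|\le3k/q$ whenever these terms are defined.
\end{enumerate}
\end{lem}
\begin{proof}
Let $z_i=q(s_i-\mu_i)$. Then $z_b=0$ and $z_{i+1}=\lambda z_i+\gamma_\rho c_i$. Hence
\[ z_{b+2m}=\sum_{t=0}^{2m-1}c_{b+t}\,\lambda^{2m-1-t}. \]
The second half of the block repeats the same digits $c_i$ with weight $-\lambda^{2m}$. Therefore $z_{b+4m}=\lambda^{2m}z_{b+2m}-\lambda^{2m}z_{b+2m}=0$, which proves (i).

If two different pairs gave the same value $z_{b+2m}$, then $\lambda=(q+1)/q$ would be a root of a non-zero integer polynomial whose coefficients have absolute value less than $m$. By the rational root theorem, $q$ would divide its leading coefficient. This is impossible, which proves (ii).

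For (iii), extend the walk by $s_i=\mu_i$ for $i<b$. Then $s_0=0$, and $s_{i+1}-s_i-2=(s_i+\xi_i)/q$ with $|\xi_i|\le2m\le k$. If $i<k$ and $|s_i-2i|\le3ki/q$, then $|s_i|\le2k$, so this quantity has absolute value at most $3k/q$. Both bounds follow by induction on $i$.
\end{proof}

\para{Problem Definition.} We define $k$ families of intervals, one family $\cI(\rho,c)$ for each round $\rho$ and each $c\in\Sigma$. For every block and every ordered pair $(u,v)$ of adjacent vertices of $H$, take the $(\sigma_u,\sigma_v)$-walk of the block. For each step $i=\rho m+t$ of the block, insert $[s_i,s_{i+1}]$ into $\cI(\rho,c_i)$. We say that this interval has \emph{step} $i$ and \emph{slot} $t$. By Lemma~\ref{lem:walk}(iii), its endpoints are within $\delta$ of $2i$ and $2i+2$, so its step is well defined.

Every family is non-empty, and every interval of $\cI(\rho,c)$ has the form $[s,f_{\rho,c}(s)]$. The smallest and largest endpoints overall are $0$ and $\mu_k$.

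A \emph{selection} consists of one interval from each family. Let $\slot(\rho,c)$ be the slot of the interval selected from $\cI(\rho,c)$. The selection is \emph{valid} if
\begin{enumerate}
\item[(V1)] the selected intervals cover $[0,\mu_k]$, and
\item[(V2)] $\slot(\rho',c)\le\slot(\rho,c)$ for every $c\in\Sigma$ and every round $\rho$ with successor $\rho'$.
\end{enumerate}

\begin{lem}\label{lem:selection}
There is a valid selection if and only if $H$ has a clique of size $\kappa$.
\end{lem}
\begin{proof}
\textbf{Forward Direction.} Take a valid selection. For each step $i$, the point $2i+1$ lies in $[0,\mu_k]$ and belongs only to intervals of step $i$. There are $k$ steps and $k$ selected intervals, so exactly one interval of each step $i$ is selected. Denote it by $[a_i,a_i']$. It follows that $c\mapsto\slot(\rho,c)$ is a permutation of $\Sigma$ for every round $\rho$. In particular, $\sum_c\slot(\rho,c)$ does not depend on $\rho$, so all the inequalities in (V2) are equalities. Thus all rounds with owner $j$ have the same permutation. Let $\pi_j$ be its inverse.

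Consider the block of $j<j'$, with first step $b$, and let $s_b,\ldots,s_{b+4m}$ be its $(\pi_j,\pi_{j'})$-walk. For each step $i$ of the block, one and the same strictly increasing function $f_{\rho,c_i}$ maps $a_i$ to $a'_i$ and $s_i$ to $s_{i+1}$. Also $a_{i+1}\le a_i'$ for consecutive steps, because a gap between these two intervals could not be covered by an interval of any other step. Every interval of step $b$ starts at $\mu_b$, so $a_b=s_b$. By induction, $a_i\le s_i$ and $a'_i\le s_{i+1}$ throughout the block. Moreover, once one of these inequalities is strict, all later ones are strict. But Lemma~\ref{lem:walk}(i) gives $a'_{b+4m-1}=\mu_{b+4m}=s_{b+4m}$. Hence they are all equalities, and in particular $a_{b+2m}=s_{b+2m}$.

By construction, $a_{b+2m}$ is the middle value of the $(\sigma_u,\sigma_v)$-walk for some adjacent $u$ and $v$. By Lemma~\ref{lem:walk}(ii), $\pi_j=\sigma_u$ and $\pi_{j'}=\sigma_v$. As this holds for every block, each $\pi_j$ equals $\sigma_{u_j}$ for a unique vertex $u_j$, and $u_1,\ldots,u_\kappa$ are pairwise adjacent.

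\medskip\noindent\textbf{Reverse Direction.} Let $u_1,\ldots,u_\kappa$ form a clique. In the block of $j<j'$, select the intervals of the $(\sigma_{u_j},\sigma_{u_{j'}})$-walk. This takes one interval from each family. By Lemma~\ref{lem:walk}(i), the walks of consecutive blocks join up, so (V1) holds. If $j$ owns $\rho$, then $\slot(\rho,c)=\sigma_{u_j}^{-1}(c)$, so (V2) holds.
\end{proof}

\subsection{Reduction from Interval Selection to Art Gallery}\label{sec:polygon}

The polygon consists of a convex hall and of one room for each pair $(j,c)\in\{1,\ldots,\kappa\}\times\Sigma$; see Fig.~\ref{fig:room}. Room $(j,c)$ represents the families $\cI(\rho,c)$ for which $j$ owns $\rho$. Guards in a room look through its door at the floor of the hall, where a number $\tau$ is represented by the point $(-\tau,-1)$. We describe each room in a standard position, and separate the rooms afterwards.

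\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1]
\draw[fill=black!6] (-3,-1.5)--(3,-1.5)--(5.5,0)--(0.4,0)--(3.6,1)--(4.2,1)--(3.2,2)--(2,2.06)--(1.2,1.98)--(0,2.04)--(-4.2,1)--(-3.3,1)--(-3.5,0.65)--(-3.1,1)--(-2.4,1)--(-2.6,0.65)--(-2.2,1)--(-1.5,1)--(-1.9,0.65)--(-1.55,0.65)--(-1.2,1)--(-0.4,1)--(-0.4,0)--cycle;
\draw[dashed] (-0.4,0)--(0.4,0) (-0.4,1)--(3.6,1);
\foreach \x/\y in {0/2.04,0.4/2.02,0.8/2,1.2/1.98,2/2.06,2.4/2.04,2.8/2.02,3.2/2}{\fill (\x,\y) circle (1.5pt);}
\foreach \x in {-3,-2,-1,0,1,2,3}{\fill (\x,-1.5) circle (1.5pt);}
\node at (1.6,2.35) {\small posts};
\node at (0.8,1.45) {\small chamber};
\node at (0.7,0.6) {\small neck};
\node at (0,-0.25) {\small door};
\node at (-2.6,0.35) {\small notches};
\node at (1.5,-0.8) {\small hall};
\node at (0,-1.85) {\small floor vertices};
\end{tikzpicture}
\caption{The hall with one of its rooms (schematic; only some notches are shown).}\label{fig:room}
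\end{figure}

\para{Posts.} For an interval $I=[s,s']$ of one of the families of the room, define its \emph{post}
\[ g(I)=\Bigl(\frac{s}{s'-s-1},\ \frac1{s'-s-1}\Bigr). \]
Let $I$ have step $i$. By Lemma~\ref{lem:walk}(iii), the second coordinate is within $6k/q$ of $1$. Hence the first is within $2k\cdot6k/q+3k^2/q=\delta$ of $2i$. So
\begin{equation}\label{eq:post}
g(I)\text{ is within $\delta$ of $(2i,1)$ in each coordinate.}
\end{equation}
For $I\in\cI(\rho,c)$, we have $s'-s-1=1+(s+\gamma_\rho c)/q$. Therefore all posts of this family lie on the line $x+(q+\gamma_\rho c)y=q$, whose slope has absolute value at most $2/q\le2\delta$. The map $g$ is injective, so these posts have distinct $x$-coordinates. Different families of a room belong to different rounds. By~\eqref{eq:post}, the posts of each family are thus consecutive from left to right, and a segment between posts of different families also has slope at most $2\delta$ in absolute value.

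\para{Chamber and neck.} The \emph{base} is the segment $[-2k,2k]\times\{1/2\}$. The \emph{chamber} is bounded from below by the base, and from above by the $x$-monotone path that joins the ends of the base through all the posts of the room. Over $[-2k,2k]$, the line through two consecutive posts has height at least $1-\delta-8k\delta>1/2$. The base also lies on or below the lines of the first and last edges of the path. Hence the base lies in the inner half-plane of every edge of the chamber, that is, in its kernel:
\begin{equation}\label{eq:kernel}
\text{every point of the base sees the entire chamber.}
\end{equation}
The \emph{door} is the segment $[-1,0]\times\{0\}$. The \emph{neck} is the convex hull of the door and the segment $[-1,2k-1]\times\{1/2\}$.

\para{Notches.} A notch is specified by an integer position $u\in\{-k-1,\ldots,-2\}$ and a list of intervals $J=[a,a+\ell]\subseteq[-1,2k-1]$ that have odd integer endpoints and a common length $\ell>0$. Its \emph{mouth} is the segment $[u,u+\delta\ell]\times\{1/2\}$. For each $J$ in the list, it has the \emph{tip}
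\[ w_J=\Bigl(u,\frac12\Bigr)+\frac{\delta}{1-\delta}\Bigl(u-a,\ -\frac12\Bigr). \]
The tips lie on one horizontal line below the base. The \emph{notch} is the convex hull of the mouth and the tips, so it is a triangle or a trapezoid. Since $|u-a|\le3k$ and $\ell\le2k$, it lies within distance $1/4$ of $(u,1/2)$.

The mouth equals $(1-\delta)w_J+\delta(J\times\{1\})$. So the cone from $w_J$ through the mouth meets the line $y=1$ exactly in $J\times\{1\}$. Its two bounding rays satisfy $|dx/dy|\le6k$. The endpoints of $J$ are odd and $\delta+6k\delta<1$, so~\eqref{eq:post} gives:
\begin{equation}\label{eq:cone}
\text{the segment from $w_J$ to a post of step $i$ meets the mouth if and only if $2i\in J$.}
\end{equation}

For each family $\cI(\rho,c)$ of the room, we create the following notches.
\begin{itemize}
\item Two \emph{anchors}, each with the single interval $[2\rho m-1,\ 2(\rho+1)m-1]$.
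\item If $\rho$ has a successor $\rho'$, one \emph{tie} with the intervals $J_t=[2(\rho m+t)-1,\ 2(\rho'm+t)-1]$ for $t\in\Sigma$.
\end{itemize}
A room has $2(\kappa-1)$ families, and so at most $6(\kappa-1)\le k$ notches. We give them distinct positions. They are then disjoint from each other and from the neck. The \emph{room} is the union of the chamber, the neck and the notches.

\para{The polygon.} Number the rooms by $\nu=0,\ldots,\kappa m-1$, and apply to room $\nu$ the shear
\[ (x,y)\mapsto(x+5k\nu(1+y),\ y). \]
In standard position, a room lies in $[-2k,2k]\times[0,2]$, so the sheared rooms are pairwise disjoint. Each shear is affine and fixes the line $y=-1$ pointwise. Hence we may analyze any one room, together with this line, in standard position.

Sort the distinct endpoints of all intervals in all families. For the midpoint $\tau$ of every two consecutive endpoints, create the \emph{floor vertex} $(-\tau,-1)$. The \emph{hall} is the convex hull of the floor vertices and all the doors. It is a trapezoid between the lines $y=-1$ and $y=0$, and it meets each room exactly in its door. Let $P$ be the union of the hall and the rooms. The hall, necks, chambers and notches are glued along segments in a tree pattern, and are otherwise disjoint. So $P$ is a simple polygon. Its vertices are the floor vertices, the posts, the tips, the corners of the necks, and the endpoints of the bases and mouths.

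\begin{obs}\label{obs:size}
The polygon $P$ has at most $16k$ reflex vertices, and it is computable in time polynomial in $N$.
\end{obs}
\begin{proof}
The posts of one family form a straight stretch of the boundary, and so do the tips of one tie and the floor vertices. Only the two ends of such a stretch can be reflex. We charge to each family its extreme posts, six corners of anchors and at most four corners of a tie, which makes at most $12k$ vertices. There remain six vertices in each of the $\kappa m\le k/2$ rooms, and two floor vertices. The total is at most $15k+2\le16k$. There are at most $kN^2$ intervals, all coordinates are rationals with $\OO(k\log k)$ bits, and $k$ is polynomial in $N$.
\end{proof}

\para{Correctness.} We first collect the visibility relations that we need.

\begin{lem}\label{lem:visibility}
The following statements hold in $P$.
\begin{enumerate}
\item[(i)] Outside its own notch, the vertices seen by a tip $w_J$ are exactly the posts of its room whose step $i$ satisfies $2i\in J$.
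\item[(ii)] A post sees all posts of its family, and the entire base and door of its room.
\item[(iii)] The post $g(I)$ sees the floor vertex $(-\tau,-1)$ if and only if $\tau\in I$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) A segment in $P$ from $w_J$ can leave the notch only upwards through the mouth. It then remains in the same chamber, strictly above the base, where the only vertices are posts. Conversely, a segment from $w_J$ through the mouth to a post of the room lies in $P$, by the convexity of the notch and~\eqref{eq:kernel}. Now apply~\eqref{eq:cone}.

(ii) The posts of a family lie on a straight stretch of the boundary, and the base is seen by~\eqref{eq:kernel}. The posts and the door have $x$-coordinates in $[-1,2k-1]$. So a segment from a post to a point of the door crosses the base in the top side of the neck. It lies in $P$ by~\eqref{eq:kernel} and the convexity of the neck.

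(iii) A segment in $P$ from a post to a floor vertex must pass through the door of the post's room. By (ii) and the convexity of the hall, this condition is also sufficient. Let $I=[s,s']$, and write $g(I)=(sh,h)$ with $h=1/(s'-s-1)$. The segment from $g(I)$ to $(-\tau,-1)$ crosses the line $y=0$ at
\[ x=\frac{sh-\tau h}{1+h}=\frac{s-\tau}{s'-s}. \]
This value is in $[-1,0]$ if and only if $s\le\tau\le s'$.
\end{proof}

\begin{lem}\label{lem:polygon}
The pair $(P,k)$ is a \textsc{Yes}-instance of \VV\ if and only if there is a valid selection.
\end{lem}
\begin{proof}
There are $2k$ anchor tips. By Lemma~\ref{lem:visibility}(i), a post sees exactly two of them, namely those of its own family, and any other vertex sees at most one. Hence every solution consists of exactly one post from each family; that is, it is the set of posts of a selection. It remains to show that the posts of a selection see all vertices if and only if the selection is valid.

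By Lemma~\ref{lem:visibility}(i) and (ii), these posts see all vertices except possibly floor vertices and tips of ties. By Lemma~\ref{lem:visibility}(iii), they see all floor vertices if and only if the selected intervals contain the midpoint of every two consecutive endpoints. An interval that contains such a midpoint contains both of these endpoints. So this condition is equivalent to (V1).

Finally, consider the tie of $\cI(\rho,c)$, where $\rho'$ is the successor of $\rho$. Its tip $w_{J_t}$ sees the posts of the room whose step $i$ satisfies $\rho m+t\le i<\rho'm+t$. The room has no family in a round strictly between $\rho$ and $\rho'$. Hence this tip is unseen if and only if $\slot(\rho,c)<t\le\slot(\rho',c)$. So all tips of the tie are seen if and only if $\slot(\rho',c)\le\slot(\rho,c)$. Over all ties, this is (V2).
\end{proof}

Proposition~\ref{prop:reduction} follows from Lemma~\ref{lem:selection}, Observation~\ref{obs:size} and Lemma~\ref{lem:polygon}.

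\subsection{Consequences of the Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that \VV\ in simple polygons is solvable in time $r^{r/\omega(r)}n^{\OO(1)}$, where $\omega\ge1$ is computable, non-decreasing and unbounded. Given a non-trivial instance $(H,\kappa)$ of \textsc{Clique}, apply Proposition~\ref{prop:reduction} and run this algorithm. Since $(m-1)!<N$, we have $m\log m=\OO(\log N)$. As $r\le32\kappa^2m$, it follows that
\[ r\log r\le \alpha\kappa^3\log N \]
for an absolute constant $\alpha$. If $\omega(r)\ge\alpha\kappa^3$, then $r^{r/\omega(r)}\le N$. Otherwise, $r$ is bounded by a computable function of $\kappa$. In both cases, we decide \textsc{Clique} in time $F(\kappa)N^{\OO(1)}$ for a computable function $F$. Hence $\mathrm{FPT}=\mathrm{W}[1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
An \emph{OR-cross-composition} takes $t$ instances of a language, all equivalent under a fixed polynomial equivalence relation. In polynomial time, it outputs one parameterized instance that is positive if and only if some input is positive, and whose parameter is polynomial in $\log t$ and the largest input size. Bodlaender, Jansen and Kratsch~\cite{BJK} proved that if an NP-hard language OR-cross-composes into a problem with a polynomial kernel, then $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$.

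Take $t$ non-trivial instances of \textsc{Clique} with the same number $N_0$ of vertices and the same $\kappa$. Their disjoint union has a clique of size $\kappa$ if and only if one of them does. Proposition~\ref{prop:reduction}, applied to the union, gives an equivalent instance with $r=\OO(\kappa^2\log(tN_0))$. This is an OR-cross-composition.
\end{proof}

\section{Discretization for the Boundary Variants}\label{sec:discretization}

In this section, we extend Theorem~\ref{thm:upper} to \VB\ and \BV. We use the discretization of Agrawal et al.~\cite{AKLSZ}, and verify that it remains correct in the presence of holes.

For every line through two vertices of $P$, subdivide each edge not contained in this line at its intersection with the line, if there is one. Call the resulting polygon $P_1$. Obtain $P_2$ from $P_1$ by subdividing every edge at its midpoint. Then $P_2$ has $\OO(n^3)$ vertices, and it has the same reflex vertices as $P$.

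\begin{lem}\label{lem:discrete}
If a vertex $u$ of $P$ sees a point in the relative interior of an edge $e$ of $P_1$, then $u$ sees all of $e$.
\end{lem}
\begin{proof}
The set seen by $u$ is closed, so it suffices to show that $u$ sees the whole relative interior of $e$. If it does not, then $u$ sees a point $b$ of this relative interior that is a limit of points it does not see. By Lemma~\ref{lem:limit}, $\overline{ub}$ contains a reflex vertex $v\ne u$. By Observation~\ref{obs:basic}(ii), $e$ does not lie on the line through $u$ and $v$. Then $b$ is a vertex of $P_1$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:variants}
\VB\ and \BV, in polygons with or without holes, are solvable in time $r^{\OO(k)}n^{\OO(1)}$, and in particular in time $r^{\OO(r)}n^{\OO(1)}$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:reflex}, we may assume $k<r$. By Lemma~\ref{lem:discrete}, every boundary point sees exactly the same vertices of $P$ as some vertex of $P_2$ does. So the boundary may be replaced by $V(P_2)$, whether it is the set to be guarded or the set of guard positions. Apply Proposition~\ref{prop:annotated} to $P_2$, with $(G,C)=(V(P),V(P_2))$ for the first problem and $(G,C)=(V(P_2),V(P))$ for the second.
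\end{proof}

\end{document}
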